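\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\cG}{\mathcal{G}}

\title{Which lattices can lie below a real of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu recently proved that the reals of minimal Turing degree form a set of Hausdorff dimension one. We show that every finite lattice is as common as the two-element one. Let $L$ be a finite lattice, or more generally a countable locally finite lattice, with $0\ne 1$. For every oracle $X$ and every computable nondecreasing unbounded function $g$, there is a real $G$ with $K^X(G\uhr n)\ge n-g(n)-O(1)$ such that the Turing degrees below $G$ are isomorphic to $L$. Hence the reals with lower cone $L$ form a set of Hausdorff dimension one. Moreover, every failure of reducibility in this lower cone is witnessed by a relative $\DNR$ function. It follows that every countable locally finite lattice with a least element and no greatest element is the degree structure of an $\omega$-model of $\mathsf{DNR}$.
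\end{abstract}

\maketitle

\section{Introduction}

Kumabe and Lewis \cite{KL} showed that a diagonally noncomputable ($\DNR$) function can have minimal Turing degree. Khan and Miller \cite{KM} obtained such functions relative to an arbitrary oracle and below a fast growing computable bound, and Liu \cite{Liu19} lowered the bound. Behind the latter work lay Miller's question \cite{Miller} of how common the minimal degrees are. They have measure zero and packing dimension one \cite{DG}, and he asked for their Hausdorff dimension. Liu \cite{Liu26} has now shown that it is one: relative to any oracle, some real of minimal degree has effective Hausdorff dimension one. He also found $\DNR$ functions of minimal degree bounded by $\epsilon n$.

Minimality is the first case of a wider question: what can the \emph{lower cone} of a real, the set of degrees that it computes, look like? With no demand on the real, the answer is classical. Lachlan \cite{Lachlan} realized every countable distributive lattice with $0$ and $1$, Lerman \cite{Lerman} every finite lattice, and Lachlan and Lebeuf \cite{LL} every countable upper semilattice with $0$ and $1$. These constructions fix long stretches of the real at will, which a real of positive dimension does not allow. At the other extreme, the columns of a Martin-L\"of random real are independent, so its lower cone is never finite. In between, the only earlier result we know beyond minimal degrees is due to Cai, Greenberg and McInerney \cite{CGM}. They built an initial segment of type $\omega$ in which each degree is $\DNR$ relative to the one before.

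We show that every finite lattice occurs arbitrarily close to randomness. An \emph{order function} is a computable nondecreasing unbounded function. A lattice is \emph{locally finite} if each finite subset generates a finite sublattice. All finite lattices and all distributive lattices are locally finite.

\begin{theorem}\label{main}
Let $L$ be a countable locally finite lattice with least element $0$ and greatest element $1\ne0$. Let $g$ be an order function and $X$ an oracle. There are a $G\in2^\omega$ and an isomorphism $a\mapsto\mathbf g_a$ from $L$ onto the lower cone of $G$ such that:
\begin{enumerate}
\item $K^X(G\uhr n)\ge n-g(n)-O(1)$;
\item if $a\not\le b$, then $\mathbf g_a$ computes a function that is $\DNR$ relative to $\mathbf g_b$.
\end{enumerate}
\end{theorem}

For finite $L$ the function $g$ cannot be replaced by a constant, since $G$ would then be Martin-L\"of random.

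\begin{corollary}\label{cor}
Let $L$ be as in Theorem \ref{main}.
\begin{enumerate}
\item The set of reals whose lower cone is isomorphic to $L$ has Hausdorff dimension one.
\item Let $h\ge2$ be computable, with $\sum_n1/h(n)$ finite and computable. For every $X$ there is a $\DNR^X_h$ function whose lower cone is isomorphic to $L$.
\end{enumerate}
Furthermore, every countable locally finite lattice with a least element and no greatest element is isomorphic to the Turing degrees of an $\omega$-model of $\mathsf{RCA}_0+\mathsf{DNR}$.
\end{corollary}

Liu's dimension theorem is item (1) for the two-element lattice, and the $\omega$-model of \cite{CGM} is the last statement for the chain $\omega$. We leave two questions open. We do not know whether Theorem \ref{main} holds for all countable upper semilattices with $0\neq 1$; local finiteness is used for Lemma \ref{enlarge}. Nor do we know whether item (2) holds for general $L$ when $\sum_n 1/h(n)$ diverges. For the two-element lattice, the bound $\epsilon n$ of \cite{Liu26} is better than ours.

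The proof uses no representation of $L$ by tables. Each element of $L$ receives coordinates of its own, and joins are imposed by secret sharing. One degree sees a row of a large labelled grid, another sees a column, and the label of the cell reveals what their join should know. The regularity lemma shows that this structure survives the thinning needed to deal with a Turing functional.

Several ingredients are borrowed. Forcing with a bushy tree and a noneffective small set of bad nodes follows Khan and Miller \cite{KM}, and so does the idea of letting slow nodes wait. Liu \cite[Lemma 2.11]{Liu26} splits many nodes at once by a random partition of the outputs, and we do the same in Lemma \ref{many}. Computing by majority vote goes back to Sacks \cite{Sacks}. Our grids are two-source extractors in the sense of Chor and Goldreich \cite{CG}.

\medskip
\noindent\textbf{Notations.}
We write $J^X(n)$ for $\Phi^X_n(n)$. A function $\phi$ is $\DNR^X$ if $\phi(n)\ne J^X(n)$ for all $n$, and $\DNR^X_h$ if also $\phi<h$. Prefix-free complexity relative to $X$ is $K^X$; see \cite{DH} for background. For a set $B$ of nodes, $[B]$ is the set of paths with a prefix in $B$. A functional is a monotone computable map from finite strings to binary strings, extended to paths in the usual way. We write $\Phi(x)\uhr N{\downarrow}$ if $\Phi(x)$ has length at least $N$, and $\perp$ for incomparability of strings. Throughout, $\delta=1/100$.

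\section{Grids}

This section contains the finite combinatorics. Its main result is Lemma \ref{reg}, which plays the role of the pigeonhole principle for big sets.

\begin{definition}
Let $\Lambda$ be a set of $m\ge2$ labels. A \emph{grid} over $\Lambda$ consists of finite sets $U$ of \emph{rows} and $V$ of \emph{columns}, and a map $\lambda$ that gives a label to each row, each column and each \emph{cell} $(u,v)\in U\times V$. The set $U_\beta$ of rows with label $\beta$ and the set $V_\gamma$ of columns with label $\gamma$ are \emph{classes}, and $U_\beta\times V_\gamma$ is a \emph{block}. A \emph{subgrid} is obtained by deleting rows and columns. A grid is:
\begin{itemize}
\item \emph{$n$-universal} if it contains a copy of every grid over $\Lambda$ with at most $n$ rows and at most $n$ columns;
\item \emph{$n$-uniform} if all classes are nonempty and, for all $A\subseteq U_\beta$, $B\subseteq V_\gamma$ and $\alpha\in\Lambda$, the number of cells with label $\alpha$ in $A\times B$ is within $|U_\beta||V_\gamma|/n$ of $|A||B|/m$;
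\item \emph{balanced} if, within each block, each row and each column contains all labels equally often;
\item \emph{$n$-standard} if it is $n$-universal and balanced, every class has at least $2mn^2$ elements, and the following holds in each block and for each label $\alpha$. The indicator of $\alpha$ along any given row has covariance at most $1/(2n^2)$ in absolute value with the indicator of $\alpha$ along all but at most $m$ of the rows, and likewise for columns.
\end{itemize}
\end{definition}

Each property with parameter $n$ implies the same property with any smaller parameter.

\begin{lemma}\label{std}
\begin{enumerate}
\item There is an $n$-standard grid whose size is bounded by a primitive recursive function of $m$ and $n$.
\item Let $\cG,\cG'$ be $n$-standard subgrids of one grid. Replace some classes of $\cG$ by the corresponding classes of $\cG'$, assuming that each new class is contained in the one it replaces. The result is $n$-uniform. In particular, $n$-standard grids are $n$-uniform.
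\end{enumerate}
\end{lemma}

\begin{proof}
For item (1), identify $\Lambda$ with $\mathbb Z_m$ and let each class be a copy of $\{1,\dots,N\}\times\mathbb Z_m$. Give the cell $((u,i),(v,j))$ the label $\xi(u,v)+i+j$, where the values of $\xi$ are uniform and independent, with a new $\xi$ for each block. This grid is balanced. For $u\ne u'$, the covariance of the rows $(u,i)$ and $(u',i')$ is
\[
\tfrac1m\Big(\Pr_v[\xi(u,v)-\xi(u',v)=i'-i]-\tfrac1m\Big),
\]
and similarly for columns. Hoeffding's inequality makes all these covariances small. A given grid with at most $n$ rows and columns has $\lfloor N/n\rfloor$ independent chances to appear, each of probability at least $m^{-n^2}$. So all requirements hold with positive probability once $N$ exceeds an explicit bound.

For item (2), each block of the result has, up to transposition, the form $A_0\times V_\gamma$, where $U_\beta\times V_\gamma$ is a block of $\cG$ or of $\cG'$, $A_0\subseteq U_\beta$ and $|A_0|\ge2mn^2$. Let $f_u$ be the indicator of $\alpha$ along the row $u$, minus $1/m$. For $A\subseteq A_0$, the mean square of $\sum_{u\in A}f_u$ over $V_\gamma$ is at most
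\[
m|A_0|+|A_0|^2/(2n^2)\le|A_0|^2/n^2.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

We use the regularity and counting lemmas \cite{Sz,KS} in the following form. Suppose that the cells of a grid are coloured. A pair $(A,B)$ is \emph{$\epsilon$-regular} if, for each colour and all $A'\subseteq A$, $B'\subseteq B$, the number of cells of that colour in $A'\times B'$ is within $\epsilon|A||B|$ of $|A'||B'|$ times its density in $A\times B$. Each class can be partitioned into at most $t$ parts so that, in each block, all but a fraction $\epsilon$ of the cells lie in $\epsilon$-regular pairs of parts. Here $t$ is primitive recursive in $\lceil 1/\epsilon\rceil$, $m$ and the number of colours. Next, let $Y$ be a grid with $e$ cells. Prescribe a part for each of its rows and columns, so that all resulting pairs are $\epsilon$-regular, and for each cell a colour of density at least $\theta$ in its pair. Then a random map of $Y$ into the prescribed parts gets all colours right with probability at least $\theta^e-e\epsilon$.

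\begin{lemma}\label{reg}
For all $m,l,n$ there is an $n'$, primitive recursive in them, with the following property. Colour the cells of an $n'$-uniform grid with $l$ colours. Then there is a random $n$-universal subgrid such that:
\begin{enumerate}
\item in the subgrid, the colour of a cell $(u,v)$ depends only on the triple $(\lambda(u),\lambda(v),\lambda(u,v))$;
\item for each triple, the law of this colour is within $1/n$, in total variation, of the law of the colour of a uniformly random cell of the original grid with that triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Refine the colouring so that the colour of a cell determines its label. Fix an $n$-universal grid $Y$ with no two equal rows and no two equal columns, and let $e$ be its number of cells. Every label preserving map defined on $Y$ is injective. Put $\theta=1/(10nlm^4)$, and take $\epsilon\le1/(20nm^2)$ with $e\epsilon<\theta^e$. Let $t$ be given by the regularity lemma and let $n'\ge t^2/\epsilon^3$. Call a part \emph{tiny} if it has less than a fraction $\epsilon/t$ of its class. In a pair of parts that are not tiny, each label has density within $\epsilon$ of $1/m$.

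Choose parts $A_\beta\subseteq U_\beta$ and $B_\gamma\subseteq V_\gamma$ independently, with probability proportional to size. The probability of a tiny part or an irregular pair is at most $2m\epsilon+m^2\epsilon\le1/(10n)$. If neither occurs, let $\chi(\beta,\gamma,\alpha)$ be the colour of a uniformly random cell with label $\alpha$ in $A_\beta\times B_\gamma$. The probability that one of these colours has density less than $\theta$ in its pair is at most $m^3\cdot2ml\theta=1/(5n)$. Condition on none of these failures occurring. The counting lemma then gives a copy of $Y$ coloured according to $\chi$, and this is our subgrid.

For item (2), consider a uniformly random cell with label $\alpha$ in $U_\beta\times V_\gamma$. It falls in a given pair of parts that are not tiny with probability at least $1-2m\epsilon$ times the probability that we chose this pair. So the two laws are at distance at most $2m\epsilon+3/(10n)<1/n$.
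\end{proof}

\section{Bushy trees over a lattice}

In this section $F$ is a finite sublattice of $L$ that contains $0$ and $1$. We define the forcing, deal with the requirements of Theorem \ref{main}(2), and show how to enlarge $F$.

\begin{definition}\label{tree}
In a \emph{tree over $F$}, each level $k\in\omega$ is a \emph{word level} or a \emph{grid level}. Level $0$ and infinitely many others are word levels.

At a word level, the entries are binary words of a fixed length. Each node of length $k$ has a nonempty \emph{word set}, which gives its successors. Words have \emph{type} $1$.

A grid level has a $1$-universal grid $\cG_k$ over a set $\Lambda_k$, and a \emph{type} $(b,c)$, where $b,c\in F\setminus\{0\}$. Every such pair occurs at infinitely many levels. The entries are cells; rows have type $b$ and columns have type $c$.

For $e\in F$, the \emph{$e$-view} $\tau_e$ of a node or path $\tau$ is obtained by blanking all rows, columns and words whose type is not $\le e$. Let $\tau^-$ be the prefix of the node $\tau$ that ends with its last word. At a grid level of type $(b,c)$, the successors of $\tau$ are all $\tau^\frown(u,v)$ with
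\begin{equation}\label{valid}
\lambda(u)=\tau^-_b,\qquad\lambda(v)=\tau^-_c,\qquad\lambda(u,v)=\tau^-_{b\vee c}.
\end{equation}
Here views are identified with labels by injections into $\Lambda_k$, which are part of the data. We say that $\tau$ \emph{uses} the two classes named in \eqref{valid}.

The data also include integers $w_k\ge1$ for the word levels and $M_k\ge k+2$ for all levels. At a grid level, $M_k$ bounds $|\Lambda_k|$ and the number of nodes of length $k$. At a word level $k>0$, it bounds the number of nodes of length $k'$, where $k'$ is the preceding word level. The tree is \emph{computable} if all these data are.
\end{definition}

The view $x_0$ of a path is computable, $x_1=x$, and $x_b\le_Tx_c$ for $b\le c$. By \eqref{valid}, the views $x_b$ and $x_c$ together reveal longer and longer prefixes of $x_{b\vee c}$. Iterating this, for each $m$ there is an $n$ such that, for all $E\subseteq F$ and all nodes $\rho,\rho'$ of equal length at least $n$,
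\begin{equation}\label{join}
\rho_e=\rho'_e\text{ for all }e\in E\quad\Longrightarrow\quad\rho_{\bigvee E}\uhr m=\rho'_{\bigvee E}\uhr m.
\end{equation}

\begin{remark}
The real $G$ will be the concatenation of the words of a generic path. It is close to random because word sets are never thinned by much. The grids may be thinned drastically. The weak demand on $M_k$ at word levels is essential: the loss that we can afford at a word level may exceed the size of everything before the preceding word, but not the size of that word.
\end{remark}

A \emph{subtree} is obtained by passing to $1$-universal subgrids and shrinking word sets; the other data are kept. It is a subtree \emph{over $\rho$} if only grids at levels $\ge|\rho|$ and word sets of nodes extending $\rho$ are changed. It is a \emph{finite modification} if only finitely many levels are changed.

\subsection{Big sets}

The letters $p,q,r$ denote computable functions with positive integer values. Inequalities between them are required only from the length of the node under discussion on. Write $p\gg q$ if, for every primitive recursive $f$, we have $p(k)\ge f(q(k)+M_k)$ for almost all $k$. Put
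\[
q^+(k)=f_0(q(k)+M_k),
\]
where $f_0$ is one increasing primitive recursive function, fixed large enough for the estimates below. These involve only exponentials and the bounds of Lemmas \ref{std} and \ref{reg}, with parameters at most a tower of fixed height over $q(k)+M_k$. A pair $(p,q)$ is a \emph{step above $n$} if $p\gg q$ and $p(k)\ge q^+(k)$ for all $k\ge n$. A \emph{ladder above $n$} is a finite sequence whose consecutive terms form such steps.

\begin{lemma}\label{ladder}
Let $p\gg q$ and let $f$ be primitive recursive. The following holds for all large $n$. Suppose that $1\le I\le f(M_k)$ for every grid level $k\ge n$, and $1\le J\le f(M_k)$ for every word level $k\ge n$. Then there are functions $p_{i,j}$, for $i\le I$ and $j\le J$, such that $p_{0,0}=p$, $p_{I,J}=q$, and each $(p_{i,j},p_{i+1,j+1})$ is a step above $n$. Moreover, $p_{i,j}$ depends only on $i$ at grid levels and only on $j$ at word levels.
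\end{lemma}

\begin{proof}
Let $A_i$ be the branches of the Ackermann function. Let $i(k)$ be the largest $i\le k$ with $A_i(A_i(q(k)+M_k)+M_k)\le p(k)$, or $0$ if there is none. Then $i(k)\to\infty$, and $r(k)=A_{i(k)}(q(k)+M_k)$ satisfies $p\gg r\gg q$. So any finite number of functions can be interpolated between $p$ and $q$.

Choose $n$ so that, for $k\ge n$, the value $p(k)$ is at least the result of applying the operation $+$ to $q$ exactly $f(M_k)$ times and evaluating at $k$. Interpolate $I-1$ functions for the grid levels and $J-1$ for the word levels. At the finitely many levels $k\ge n$ where a required inequality fails, use the iterates $q^+(k),q^{++}(k),\dots$ instead.
\end{proof}

\begin{definition}
A tree is \emph{$p$-bushy over $\rho$} if the grid at each grid level $k\ge|\rho|$ is $p(k)$-universal, and each node $\tau\succeq\rho$ at a word level $k$ has at least $2^{p(k)}w_k$ successors. We define \emph{$p$-uniform} and \emph{$p$-standard over $\rho$} in the same way, with ``universal'' replaced by ``uniform'' or ``standard''.

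An open set $A$ of paths is \emph{$q$-big over $\rho$} in $T$ if $T$ has a subtree over $\rho$ that is $q$-bushy over $\rho$ and whose paths through $\rho$ all lie in $A$. Otherwise it is \emph{$q$-small}.

A set $B$ of nodes is \emph{$q$-sparse over $\rho$} if its members end in words, it contains no prefix of $\rho$, and each node $\tau\succeq\rho$ at a word level $k$ has at most $2^{q(k)}w_k$ successors in $B$.
\end{definition}

If $T$ is itself $q$-bushy over $\rho$, then by compactness bigness is witnessed by a finite modification. Note that universality concerns all labels, including those that no node above $\rho$ uses. This is what allows us to treat several nodes one after another.

Let $\mu_{T,\rho}$ be the measure on paths through $\rho$ obtained by choosing each successor uniformly. Suppose that $T$ is standard over $\rho$, that $c<1$, and that $y$ is the $c$-view of a path through $\rho$. Let $\mu^y_{T,\rho}$ be obtained by choosing uniformly among the successors whose $c$-view agrees with $y$. For computable $T$ this measure is computable from $y$.

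Under $\mu_{T,\rho}$, the law of the next entry of the $c$-view depends only on the $c$-view so far. Indeed, if both types of a grid level are $\le c$, then the $c$-view determines the possible cells. If just one is, then by balance the visible row or column is uniform in its class. In the remaining cases nothing is visible. Hence $\mu^y_{T,\rho}$ is the conditional law of $x$ given $x_c=y$.

\begin{lemma}\label{basic}
Let $p\ge q^+$.
\begin{enumerate}
\item If $T$ is $p$-bushy over $\rho$, then it has a $q$-standard subtree over $\rho$ with the same word sets, computable if $T$ is. If $T$ is $p$-uniform over $\rho$, then it is $q$-bushy over $\rho$.
\item If $T$ is $p$-uniform over $\rho$ and $B$ is $q$-sparse over $\rho$, then $\mu_{T,\rho}([B])\le\delta$. For standard $T$ the same bound holds for each $\mu^y_{T,\rho}$.
\item If $T$ is $p$-uniform over $\rho$, $A$ is open and $\mu_{T,\rho}(A)\ge\delta$, then $A$ is $q$-big over $\rho$.
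\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Lemma \ref{std}(1), and from Lemma \ref{reg} with one colour. Put $\epsilon_k=2^{-k-9}$, so that $\sum_k\epsilon_k<\delta/2$. For item (2), the conditional probability of entering $B$ at level $k$ is at most $2^{q(k)-p(k)}\le\epsilon_k$.

For item (3), write $\mu=\mu_{T,\rho}$. Choose a set $A_l$ of extensions of $\rho$, of some length $l$, with $[A_l]\subseteq A$ and $\mu([A_l])>\delta/2$. Going down from $k=l-1$ to $k=|\rho|$, we thin level $k$ and define a set $A_k$ of extensions of $\rho$ of length $k$. All remaining successors of members of $A_k$ will lie in $A_{k+1}$, and $\mu([A_k])\ge\mu([A_{k+1}])-\epsilon_k$. Here $\mu$ always refers to the original tree.

At a word level, let $A_k$ consist of the nodes with at least a fraction $\epsilon_k$ of their successors in $A_{k+1}$, and for these nodes keep only those successors. At a grid level, colour each cell $(u,v)$ by the set of $\tau$ with $\tau^\frown(u,v)\in A_{k+1}$. There are at most $2^{M_k}$ colours. Apply Lemma \ref{reg} with $n=\max(q(k),1/\epsilon_k)$. The successors of $\tau$ are exactly the cells with one triple of labels. So, with probability at least $\mu([A_{k+1}]\mid\tau)-\epsilon_k$, all successors of $\tau$ in the random subgrid lie in $A_{k+1}$. Let $A_k$ be the set of such $\tau$, and fix a subgrid for which $\mu([A_k])$ is at least its expectation.

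In the end $A_{|\rho|}$ has positive measure, so it contains $\rho$. The thinned tree is $q$-bushy over $\rho$, and it witnesses that $A$ is big.
\end{proof}

\begin{lemma}\label{hybrid}
Let $T$ be standard over $\rho$, let $S$ be a standard subtree over $\rho$, and let $c<1$. Let $S^*$ be a subtree of $T$ over $\rho$ with the word sets of $T$. Suppose that each class of $S^*$ used above $\rho$ is that of $S$ if its type is $\le c$, and that of $T$ otherwise. If $x$ has law $\mu_{S,\rho}$ and, given $x$, the path $x'$ has law $\mu^{x_c}_{T,\rho}$, then $x'$ has law $\mu_{S^*,\rho}$.
\end{lemma}

\begin{proof}
Consider one level of $S^*$. If both its types are $\le c$, the successors of a node are as in $S$. If nothing is visible to $c$, they are as in $T$. Suppose that only the row type is $\le c$. By the balance of $T$, every row of the relevant class of $S$ lies in the same number of admissible cells. So the row is uniform in this class, as it is under $\mu_{S,\rho}$. Given the row, the column is uniform among the admissible columns of $T$. The case of columns is symmetric. Thus the $c$-view evolves as under $\mu_{S,\rho}$, and the rest evolves as under $\mu^{x_c}_{T,\rho}$.
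\end{proof}

\subsection{Conditions}

A \emph{condition over $F$} is a tuple $d=(\eta,T,C,B,p,q)$ such that:
\begin{enumerate}
\item $T$ is a computable tree over $F$ that is $p$-bushy over its node $\eta$;
\item $p\gg q$, and $p(k)>q(k)$ for all $k\ge|\eta|$;
\item $C$ is a c.e.\ open set that is $q$-small over $\eta$ in $T$;
\item $B$ is $q$-sparse over $\eta$.
\end{enumerate}
The set $B$ need not be effective in any way. The \emph{candidates} of $d$ are the paths of $T$ through $\eta$ that lie outside $C\cup[B]$. They form a compact set. It is nonempty, because deleting the members of $B$ above $\eta$ leaves a $q$-bushy subtree. An \emph{extension of $d$ over $F$} is a condition whose tree is a subtree of $T$ and whose candidates are candidates of $d$. A condition \emph{forces} whatever holds of all its candidates. It is \emph{roomy} if there is a ladder of $12$ steps above $|\eta|$ from $p$ to $q$.

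\begin{lemma}\label{sweep}
Let $d=(\eta,T,C,B,p,q)$ be a condition, let $p\gg r\ge q$, let $D\supseteq C$ be c.e.\ open, and let $T'$ be a finite modification of $T$ over $\eta$. For all large $n$, one of the following holds.
\begin{enumerate}
\item By a finite modification of $T'$ at levels $\ge n$, which keeps these levels $r$-bushy above $\eta$, we can make every path through $\eta$ lie in $D$ or have a prefix in $B$ of length at most $n$.
\item There is a roomy extension of $d$ whose candidates avoid $D$.
\end{enumerate}
In particular, every condition has a roomy extension.
\end{lemma}

\begin{proof}
Let $n$ be so large that $T'$ agrees with $T$ from level $n$ on. List the nodes of $T'$ of length $n$ that extend $\eta$ and have no prefix in $B$ as $\rho_0,\dots,\rho_{I-1}$. Since $I\le M_k$ at all grid levels $k\ge n$, Lemma \ref{ladder} gives functions $p_{i,j}$ from $p$ to $r$, with $i\le12I$ and $j\le12$. Treat the nodes in turn. When we reach $\rho_i$, its word sets are untouched, and the current tree $T''$ is $p_{12i,0}$-bushy over it. If $D$ is $p_{12i+12,12}$-big over $\rho_i$, pass to a finite modification that witnesses this. Otherwise
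\[
(\rho_i,T'',D,B,p_{12i,0},p_{12i+12,12})
\]
is as in item (2). If this never happens, item (1) holds.

Finally take $D=C$, $r=q$ and $T'=T$. In case (1), deleting the members of $B$ of length at most $n$ above $\eta$ would show that $C$ is $q$-big. So case (2) holds.
\end{proof}

\begin{lemma}\label{total}
Let $d=(\eta,T,C,B,p,q)$ be a condition, and suppose that no extension forces $\Phi(x)$ to be partial. Let $(p,r)$ be a step above $|\eta|$ with $r\ge q$. Then $T$ has a computable subtree over $\eta$, $r$-bushy over $\eta$, with the following property. For each $N$ there is a set $B_N$, $q$-sparse over $\eta$, such that $\Phi(x)\uhr N{\downarrow}$ for all its paths $x$ through $\eta$ outside $C\cup[B_N]$.
\end{lemma}

\begin{proof}
Start with $T_0=T$. Given $T_N$, search for an $r$-bushy finite modification $T_{N+1}$ over $\eta$ that agrees with $T_N$ below level $N$, and a finite $q$-sparse set $B_N$, with the required property for $N$. By compactness this property is c.e. The search succeeds by Lemma \ref{sweep} with $D=C\cup\{x:\Phi(x)\uhr N{\downarrow}\}$, since case (2) is excluded. Take the limit of the $T_N$.
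\end{proof}

\begin{lemma}\label{add}
Let $(\eta,T,C,B,p,q)$ be a condition with $p>q^{++}$, and let $D$ be c.e.\ open. Suppose that $\mu_{S,\eta}(D)\le1/2$ for every $q^+$-standard subtree $S$ over $\eta$. Then $(\eta,T,C\cup D,B,p,q^{++})$ is a condition.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{basic}(1), some $q^+$-standard $S$ has all its paths through $\eta$ in $C\cup D$. Then $\mu_{S,\eta}(C)\ge1/2$, and $C$ is $q$-big by Lemma \ref{basic}(3).
\end{proof}

\begin{lemma}\label{dnr}
Let $a\not\le b$ in $F$. Every condition has an extension forcing that $x_a$ computes a function that is $\DNR$ relative to $x_b$. If $a=1$, this function is computable from the words of $x$.
\end{lemma}

\begin{proof}
We may assume that the condition is roomy. Let $k_0<k_1<\cdots$ list the word levels $\ge|\eta|$ if $a=1$, and the levels $\ge|\eta|$ of type $(a,a)$ otherwise. Let $\phi^x(i)$ be a code for the word or the row of $x$ at level $k_i$. Let $D$ be the set of $x$ with $\phi^x(i)=J^{x_b}(i)$ for some $i$. Let $S$ be $q^+$-standard and let $y$ be a $b$-view. Under $\mu^y_{S,\eta}$, given the earlier entries, $\phi^x(i)$ is uniform on a set of at least $2^{k_i+9}$ values. So $\mu^y_{S,\eta}(D)\le\delta$ for all $y$, and Lemma \ref{add} applies.
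\end{proof}

\subsection{Enlarging the lattice}

This subsection is not needed when $L$ is finite.

\begin{lemma}\label{enlarge}
Let $F\subseteq F'$ be finite sublattices of $L$, and let $d$ be a condition over $F$. There are a condition $d'$ over $F'$ and a computable injection $\pi$ from the paths of its tree to those of the tree of $d$, such that $\pi$ maps candidates to candidates, preserves the sequence of words, and satisfies $\pi(x)_b\equiv_Tx_b$ for all $b\in F$.
\end{lemma}

\begin{proof}
Let $d=(\eta,T,C,B,p,q)$. For $e\in F'$ let $\bar e$ be the least element of $F$ above $e$. It exists because $F$ is a sublattice. The map $e\mapsto\bar e$ preserves joins, and for $b\in F$ we have $e\le b$ if and only if $\bar e\le b$. Choose $p\gg p_2\gg p_1\gg q$.

For each pair $(e,e')$ of nonzero elements of $F'$, computably select infinitely many sufficiently high levels of type $(\bar e,\bar e')$, using different levels for different pairs. Replace each selected level $k$ by two consecutive grid levels over $\Lambda_k$. The first has type $(\bar e,\bar e')$ and a $p_1(k)$-standard grid $\cG^1$. The second has type $(e,e')$ and a $p_2(k)$-standard grid $\cG^2$. Both grids are taken from Lemma \ref{std}(1). Consider the product grid, with rows $U^1\times U^2$, columns $V^1\times V^2$, and labels taken from $\cG^1$. It has at most $p(k)$ rows and columns, so we may regard it as a subgrid of $\cG_k$.

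Let $\pi$ merge the cells $(u^1,v^1)$ and $(u^2,v^2)$ into $((u^1,u^2),(v^1,v^2))$. For $b\in F$, the $b$-views of a node and of its image determine each other. So the old identifications of views with labels carry over to all levels except the second ones. At a second level choose any injections. They exist because the view for an element of $F'$ is a function of the view for the least element of $F$ above it. Pull back the word sets, $C$ and $B$ along $\pi$, and keep $\eta$ and the $w_k$.

Double each $M_k$. At a second level use instead $M'=2M_k|U^1||V^1|$. Define $(p',q')$ to be $(p,q)$ at unselected levels, $(p_1,q)$ at first levels, and $(p_2,M')$ at second levels. Since $M'$ is bounded by a primitive recursive function of $p_1(k)+M_k$, we have $p'\gg q'$. Also $p'>q'$, since the selected levels are high.

It remains to show that $\pi^{-1}(C)$ is $q'$-small. Suppose that a subtree $S'$ witnesses that it is big. At a selected level, let $Y$ be the first grid of $S'$. If a node ends in the cell $(u,v)$ of $Y$, then the three labels that \eqref{valid} demands at the second level are functions of $\lambda(u)$, $\lambda(v)$ and $\lambda(u,v)$ respectively. Relabel $Y$ by these functions, extended arbitrarily to unused labels. The second grid of $S'$ is $M'$-universal, so there is an embedding $\iota$ of the relabelled $Y$ into it. The rows $(u,\iota u)$ and the columns $(v,\iota v)$ form a subgrid of $\cG_k$ isomorphic to $Y$. Use these subgrids, together with the other grids and the word sets of $S'$. This gives a $q$-bushy subtree of $T$ over $\eta$ whose nodes above $\eta$ are all images of nodes of $S'$. So $C$ is $q$-big, a contradiction.
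\end{proof}

\section{A real with a prescribed lower cone}

We prove the following form of Theorem \ref{main}.

\begin{theorem}\label{mart}
Let $L$ and $g$ be as in Theorem \ref{main}, and let $Q$ be any positive supermartingale on $2^{<\omega}$. Then Theorem \ref{main} holds with item \textup{(1)} replaced by $Q(G\uhr n)\le2^{g(n)+O(1)}$.
\end{theorem}

The remaining requirements are, for each functional $\Theta$,
\[
\mathcal R_\Theta:\quad\Theta(x)\text{ is partial, or }\Theta(x)\equiv_Tx_a\text{ for some }a.
\]
We will first push $\Theta(x)$ below a view $x_a$ with $a$ minimal, and then code $x_a$ into it. For the second task, fix until Lemma \ref{code} a condition $d=(\eta,T,C,B,p,q)$ over $F$, a nonzero $a\in F$, and a functional $\Phi$ that reads only the $a$-view of its oracle. We assume:
\begin{equation}\label{hyp}
\parbox{0.8\textwidth}{For no $c<a$ and no functional $\Gamma$ does an extension of $d$ over $F$ force that $\Phi(x)$ is partial or equal to $\Gamma(x_c)$.}
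\end{equation}
In particular, no extension forces $\Phi(x)$ to be partial.

Let $S$ be a subtree of $T$. A node is \emph{dead} in $S$ if all paths of $S$ through it lie in $C$. For $H\subseteq2^N$, a node is \emph{sent into $H$} if $\Phi(x)\uhr N{\downarrow}\in H$ for all paths $x$ of $S$ through it. Put $H^c=2^N\setminus H$. Two nodes are \emph{separated} if, for some $N$ and $H\subseteq 2^N$, one is sent into $H$ and the other into $H^c$. These properties persist in subtrees.

\begin{lemma}\label{decide}
Let $S$ be a computable subtree of $T$, and let $\rho\succeq\eta$ be a node of $S$ with no prefix in $B$. Let $r_0,\dots,r_3$ be a ladder above $|\rho|$ with $r_3\ge q$, and let $S$ be $r_0$-bushy over $\rho$. For every $H\subseteq2^N$, there is an $r_3$-bushy finite modification of $S$ over $\rho$ in which $\rho$ is dead, or is sent into $H$, or is sent into $H^c$.
\end{lemma}

\begin{proof}
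The set $D=C\cup\{x:\Phi(x)\uhr N{\downarrow}\}$ is $r_1$-big over $\rho$, since otherwise $(\rho,S,D,B,r_0,r_1)$ would force $\Phi(x)$ to be partial. So some $r_2$-standard subtree has all its paths through $\rho$ in $D$. In it, one of the three open sets corresponding to the three outcomes has measure at least $1/3$. Apply Lemma \ref{basic}(3).
\end{proof}

\subsection{Splitting two nodes}

\begin{lemma}\label{two}
Let $T'$ be a finite modification of $T$ over $\eta$. Let $\rho,\rho'\succeq\eta$ be nodes of $T'$ of the same length $n$, which end in a word and have no prefix in $B$. Suppose that
\[
c:=\bigvee\{e\in F: e\le a\text{ and }\rho_e=\rho'_e\}<a.
\]
Let $r_0,\dots,r_{12}$ be a ladder above $n$ with $r_{12}\ge q$, and let $T'$ be $r_0$-bushy over both nodes. Then we can make one of the nodes dead, or separate them, by a finite modification that is $r_{12}$-bushy over both. Only grids at levels $\ge n$ and word sets above $\rho$ and $\rho'$ are changed.
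\end{lemma}

\begin{remark}
The two nodes share rows and columns, so we cannot thin above one without affecting the other. The plan is to try to compute $\Phi(x)$ from $x_c$ by a majority vote. Since this must fail, we can steer $\Phi$ above $\rho$ in either of two directions by changing only what $\rho'$ does not show to $\Phi$. We then see where $\rho'$ goes, and steer $\rho$ the other way.
\end{remark}

\begin{proof}
It is enough to find any subtree of the required kind, since by compactness we can afterwards undo the changes at all high levels. If $C$ is $r_{12}$-big over $\rho$, we are done. So assume that it is small. Then $(\rho,T',C,B,r_0,r_{12})$ extends $d$. By Lemmas \ref{total} and \ref{basic}(1), there is a computable $r_2$-standard subtree $T_0$ over $\rho$, with $r_{12}$-sparse sets $B_N$ as in Lemma \ref{total}. Write $\mu_S$ for $\mu_{S,\rho}$ and $\mu^y$ for $\mu^y_{T_0,\rho}$. By Lemma \ref{basic}, every $r_{11}$-uniform subtree $S$ of $T_0$ over $\rho$ satisfies
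\begin{equation}\label{small}
\mu_S(C)<\delta\qquad\text{and}\qquad\mu_S\{x:\Phi(x)\uhr N{\uparrow}\}<2\delta\ \text{ for all }N.
\end{equation}

Call a class at a level $\ge n$ \emph{frozen} if its type is $\le c$, or if its type is $\le a$ and it is used by a node of $T'$ extending $\rho'$. Suppose that a class of type $e\le a$ is used both above $\rho$ and above $\rho'$. Since both nodes end in a word, \eqref{valid} gives $\rho_e=\rho'_e$, so $e\le c$. Thus a class used above $\rho$ is frozen exactly when its type is $\le c$. If the frozen classes of a tree $S'$ are contained in those of $S$, let $S[S']$ be the subtree of $S$ obtained by substituting them. Lemma \ref{std}(2) shows that $S[S']$ is uniform when $S$ and $S'$ are standard, and Lemma \ref{hybrid} describes the measure of $T_0[S']$.

\medskip\noindent\textbf{Step 1: the majority vote fails.}
Let $D$ be the set of paths $x$ of $T_0$ through $\rho$ such that
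\[
\mu^{x_c}\big(C\cup\{x':\Phi(x')\perp\Phi(x)\}\big)>1/4.
\]
This is a c.e.\ open set. Suppose that $C\cup D$ is $r_3$-small over $\rho$ in $T_0$. Then $(\rho,T_0,C\cup D,B,r_2,r_3)$ extends $d$. Let $x$ be a candidate with $\Phi(x)$ total. For each $N$,
\[
\mu^{x_c}\{x':\Phi(x')\uhr N=\Phi(x)\uhr N\}\ge1-\tfrac14-\mu^{x_c}([B_N])>\tfrac12 .
\]
So $\Phi(x)$ is computed from $x_c$ by one fixed functional, contrary to \eqref{hyp}. Hence there is a computable $r_4$-standard subtree $S$ of $T_0$ over $\rho$ whose paths through $\rho$ all lie in $C\cup D$.

\medskip\noindent\textbf{Step 2: two ways to steer $\rho$.}
Choose $x$ according to $\mu_S$, and then $x'$ according to $\mu^{x_c}$. By Lemma \ref{hybrid}, $x'$ has law $\mu_{T_0[S]}$. Both $S$ and $T_0[S]$ satisfy \eqref{small}. Hence
\[
\Pr[\Phi(x)\perp\Phi(x')]\ge(1-\delta)/4-\delta>0.23 .
\]
By \eqref{small} again, for some $N$ the strings $\Phi(x)\uhr N$ and $\Phi(x')\uhr N$ are defined and different with probability more than $1/6$. Averaging over all subsets of $2^N$, we find an $H$ with
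\[
\Pr[\Phi(x)\uhr N\in H\text{ and }\Phi(x')\uhr N\in H^c]>1/24 .
\]
Let $Y$ be the open set of $c$-views $y$ with $\mu^y\{x':\Phi(x')\uhr N\in H^c\}>1/48$. Then
\[
\mu_S\{x:\Phi(x)\uhr N\in H\text{ and }x_c\in Y\}\ge1/48 .
\]
By Lemma \ref{basic}, $S$ has a computable $r_6$-standard subtree $S_1$ over $\rho$ in which $\rho$ is sent into $H$, and all paths through $\rho$ have their $c$-view in $Y$.

The tree $T_0[S_1]$ is $r_6$-uniform over $\rho$. By Lemma \ref{hybrid}, its measure gives weight at least $1/48$ to the paths with $\Phi\uhr N\in H^c$. So it has a computable $r_7$-bushy subtree $S_2$ over $\rho$ in which $\rho$ is sent into $H^c$. The frozen classes of $S_2$ are contained in those of $S_1$.

\medskip\noindent\textbf{Step 3: the other node.}
No word set above $\rho'$ has been changed so far, so $S_2$ is $r_7$-bushy over $\rho'$. By Lemmas \ref{decide} and \ref{basic}(1), it has an $r_{11}$-standard subtree $S_3$ over $\rho'$ in which $\rho'$ is dead, or is sent into $H$, or is sent into $H^c$. In the first two cases $S_3$ is as required.

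In the third case let $S_4=S_1[S_3]$. If $a=1$, also shrink the word sets above $\rho'$ to those of $S_3$. Then $S_4$ is $r_{11}$-uniform, hence $r_{12}$-bushy, over both nodes. It is a subtree of $S_1$, so $\rho$ is sent into $H$.

We claim that $\rho'$ is sent into $H^c$. If $a=1$, all classes used above $\rho'$ are frozen, so $S_4$ and $S_3$ have the same paths through $\rho'$. Suppose that $a<1$, and let $x$ be a path of $S_4$ through $\rho'$. Its rows and columns of type $\le a$ lie in frozen classes, so they belong to $S_3$. Since $S_3$ is balanced, we can fill in the other entries level by level to get a path of $S_3$ through $\rho'$ with the same $a$-view. As $\Phi$ reads only the $a$-view, the claim follows.
\end{proof}

\subsection{Splitting many nodes}

We use two standard facts. The first is Harris's inequality \cite{Harris}: for a uniformly random subset of a finite set, the probability that several increasing events all hold is at least the product of their probabilities, and likewise for decreasing events. The second is the existence of expanders (see \cite{Alon}): there is a constant $t_0$ such that, for every $s$, some regular multigraph on $s$ vertices has degree at most $t_0$, and its normalized adjacency operator has norm at most $1/2$ on functions of mean zero.

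\begin{lemma}\label{many}
Let $p\gg r\ge q$, and let $T'$ be a finite modification of $T$ over $\eta$ that is $r$-bushy over $\eta$. Let $m,n_0\in\omega$, and let $A$ be a set of $a$-views of length $m$. Then there are an $H\subseteq2^N$ and an $r$-bushy finite modification of $T'$ over $\eta$, agreeing with $T'$ below level $n_0$, such that all its paths $x$ through $\eta$ outside $C\cup[B]$ satisfy
\[
\Phi(x)\uhr N{\downarrow}\qquad\text{and}\qquad\big(\Phi(x)\uhr N\in H\iff x_a\uhr m\in A\big).
\]
\end{lemma}

\begin{remark}
Separating all pairs of nodes at some level would thin the next word level far too often. Instead we pass one word level, and separate only the pairs that are close in an expander. The number of times that a word set is thinned then does not depend on the length of the word just passed. A random choice of $H$ succeeds for the remaining pairs.
\end{remark}

\begin{proof}
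Choose a word level $n\ge n_0,m,|\eta|$ so large that $T'$ agrees with $T$ from level $n$ on, \eqref{join} holds, $p(n)\ge r(n)+3$, and Lemma \ref{ladder} applies as described below. Let $W$ be the set of nodes of $T'$ of length $n$ that extend $\eta$ and have no prefix in $B$. We may assume that it is nonempty. Let $W_1$ consist of those $\sigma\in W$ with $\sigma_a\uhr m\in A$, and put $W_0=W\setminus W_1$.

Put $s=2^{r(n)+2}w_n$. For each $\sigma\in W$, keep exactly $s$ successors $\sigma^0,\dots,\sigma^{s-1}$, none of them in $B$. We call these nodes \emph{tips}. By Definition \ref{tree},
\begin{equation}\label{sizes}
|W|\le M_k\text{ at all levels }k>n,\qquad s|W|\le M_k\text{ at all grid levels }k>n.
\end{equation}
Take the $(|W|+1)$-st power of an expander on $\{0,\dots,s-1\}$. Its degree is $t\le t_0^{|W|+1}$. Neighbours will be counted with multiplicity. By Chebyshev's inequality:
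\begin{equation}\label{sample}
\parbox{0.8\textwidth}{If $|I|<s/4$, then at most a fraction $4^{-|W|}$ of the vertices have half or more of their neighbours in $I$.}
\end{equation}

\medskip\noindent\textbf{Step 1: separating partners.}
Call tips $\sigma^i$ and $\hat\sigma^j$ \emph{partners} if $\sigma\in W_1$, $\hat\sigma\in W_0$, and $i,j$ have a common neighbour. Partners have different $a$-views of length $m$. By \eqref{join}, they satisfy the hypothesis $c<a$ of Lemma \ref{two}. Each tip has at most $t^2|W|$ partners, so the pairs of partners can be divided into $2t^2|W|$ matchings. Apply Lemma \ref{two} to all these pairs, one matching after another.

Next let $N$ be at least all the output lengths used in these separations. Apply Lemma \ref{decide} to each tip, with $H=2^N$. Now each tip is dead or is sent into $2^N$. Call a tip \emph{live} if it is not dead, and let $O(\rho)\subseteq2^N$ be the set of values of $\Phi\uhr N$ above a live tip $\rho$. Live partners have disjoint sets $O(\rho)$.

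We account for the ladders. Counting two more steps for Step 2, the grids go down at most $12st^2|W|^2+3s|W|+2$ steps. Each word set goes down at most $24t^2|W|+5$ steps, because it lies above only one tip. By \eqref{sizes}, Lemma \ref{ladder} provides the required functions $p_{i,j}$ from $p$ to $r$. The index $i$ advances with each operation, and $j$ with each matching. In the applications of Lemma \ref{decide}, $j$ advances only once, by three.

\medskip\noindent\textbf{Step 2: making the grids irrelevant.}
Let $\mathcal A$ be the partition of $2^N$ generated by the sets $O(\rho)$. It has at most $2^{s|W|}$ parts. Choose $l>n$ so that $\Phi(\tau)\uhr N{\downarrow}$ for all nodes $\tau$ of length $l$ above live tips. For $Z\subseteq\mathcal A$ and nodes $\tau$ above live tips, we define when $Z$ \emph{wins at $\tau$}, going down from length $l$ to length $n+1$.

At length $l$, the set $Z$ wins at $\tau$ if $\Phi(\tau)\uhr N\in\bigcup Z$. At a word level, it wins at $\tau$ if it wins at half or more of the successors. At a grid level $k$, colour each cell $(u,v)$ by the set of pairs $(\tau,Z)$ such that $\tau^\frown(u,v)$ is a node at which $Z$ wins. By \eqref{sizes}, the number of colours is bounded by a tower of fixed height over $M_k$. Pass to a standard subgrid, and then to a subgrid given by Lemma \ref{reg}. Now each $Z$ wins at all successors of $\tau$ or at none of them. In the first case we say that it wins at $\tau$.

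Declare that every $Z$ wins at a dead tip. By induction, winning at a tip is preserved when $Z$ is enlarged, and at least one of $Z$ and $\mathcal A\setminus Z$ wins. Moreover, whether $Z$ wins at a live tip $\rho$ depends only on which parts contained in $O(\rho)$ belong to $Z$.

\medskip\noindent\textbf{Step 3: choosing $H$.}
For $\sigma\in W_1$, let $I_\sigma(Z)$ be the set of $i$ such that $Z$ wins at $\sigma^i$. For $\sigma\in W_0$, let it be the set of $i$ such that $\mathcal A\setminus Z$ wins at $\sigma^i$. Choose $Z$ uniformly at random. For a vertex $v$, let $E_{\sigma,v}$ be the event that half or more of the neighbours of $v$ lie in $I_\sigma(Z)$. This event holds for $Z$ or for its complement, so it has probability at least $1/2$.

Fix $v$. The events $E_{\sigma,v}$ are increasing for $\sigma\in W_1$ and decreasing for $\sigma\in W_0$. The two families depend on disjoint sets of parts, because the tips involved are partners. By Harris's inequality, all $E_{\sigma,v}$ hold together with probability at least $2^{-|W|}$. So there is a $Z$ for which they all hold at a fraction at least $2^{-|W|}$ of the vertices $v$. By \eqref{sample}, $|I_\sigma(Z)|\ge s/4=2^{r(n)}w_n$ for every $\sigma\in W$.

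Keep only the tips $\sigma^i$ with $i\in I_\sigma(Z)$. Above a live tip, up to length $l$, keep only the nodes at which $Z$ wins if $\sigma\in W_1$, and those at which $\mathcal A\setminus Z$ wins if $\sigma\in W_0$. This changes no grid and at most halves each word set above the tips. The resulting tree and $H=\bigcup Z$ are as required.
\end{proof}

\subsection{Decoding}

The proof of Lemma \ref{many} uses $B$, which we cannot compute. An effective search may therefore return a tree that works only outside some other sparse set. The next lemma deals with this.

\begin{lemma}\label{code}
Some extension of $d$ over $F$ forces that $\Phi(x)$ is total and computes $x_a$.
\end{lemma}

\begin{proof}
Hypothesis \eqref{hyp} passes to extensions, so we may assume that $d$ is roomy. Let $r$ be the second term of its ladder. Then $p\gg r\gg q$ and $p>r>q^{++}$.

We compute trees $T_0=T,T_1,\dots$ in rounds. In round $i$, search for an $r$-bushy finite modification $T_{i+1}$ of $T_i$ over $\eta$ that agrees with $T_i$ below level $i$, numbers $N_i$ and $l_i\ge i,|\eta|$, a map $\Delta_i$ on $2^{N_i}$, and a finite set $B_i$ that is $q$-sparse over $\eta$. We require that every path $x$ of $T_{i+1}$ through $\eta$ lies in $C\cup[B_i]$ or satisfies
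\begin{equation}\label{dec}
\Delta_i\big(\Phi(x\uhr l_i)\uhr N_i\big){\downarrow}=x_a\uhr i.
\end{equation}
This requirement is c.e. It can be met: apply Lemma \ref{many} in turn to each singleton $A$ of length $i$, and use compactness to replace $B$ by a finite subset. Let $\hat T$ be the limit of the $T_i$. Then $(\eta,\hat T,C,B,r,q)$ extends $d$.

\medskip\noindent\textbf{Case 1: $a<1$.}
Let $D_i$ be the clopen set of paths through $\eta$ for which \eqref{dec} fails, and let $D=\bigcup_iD_i$. Membership in $D_i$ depends only on the $a$-view. Let $S$ be a $q^+$-standard subtree of $\hat T$ over $\eta$, and let $x\in D_i$ be a path of $S$. The measure $\mu^{x_a}_{S,\eta}$ is concentrated on $D_i\subseteq C\cup[B_i]$. By Lemma \ref{basic}(2), it gives $C$ measure at least $1-\delta$. Hence
\[
(1-\delta)\,\mu_{S,\eta}(D)\le\mu_{S,\eta}(C)<\delta .
\]
By Lemma \ref{add}, an extension avoids $D$. It forces \eqref{dec} for all $i$.

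\medskip\noindent\textbf{Case 2: $a=1$.}
Say that round $i$ \emph{serves} a node $\sigma\succeq\eta$ if $i>|\sigma|$ and $\sigma$ has no prefix in $B_i$. Let $i(\sigma)$ be the first such round, if there is one. Put
\[
B'=\{\tau:\tau\in B_{i(\sigma)}\text{ for some }\sigma\text{ with }\eta\preceq\sigma\prec\tau\}.
\]
A node of length $k$ has at most $(k+1)2^{q(k)}w_k$ successors in $B'$.

Let $B''$ be the set of minimal nodes $\succeq\eta$ that are served only finitely often. It does not contain $\eta$. If $\tau$ has successors in $B''$, then $\tau$ is served infinitely often, and in a late enough round $i$ that serves $\tau$ all these successors lie in $B_i$. So $B''$ is $q$-sparse over $\eta$. Consequently
\[
(\eta,\hat T,C,B\cup B'\cup B'',r,q^+)
\]
is a condition extending $d$.

Let $x$ be one of its candidates, and suppose that we know a prefix $\sigma\succeq\eta$ of $x$. Since $x\notin[B'']$, the round $i=i(\sigma)$ exists, and we can find it effectively. No prefix of $\sigma$ lies in $B_i$, and no longer prefix of $x$ does either, since $x\notin[B']$. So \eqref{dec} holds, and from $\Phi(x)$ we obtain the longer prefix $x\uhr i$. Starting from $\eta$, this computes $x$.

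In both cases \eqref{dec} holds for infinitely many $i$, and we may take $N_i\ge i$. So $\Phi(x)$ is total.
\end{proof}

\begin{lemma}\label{req}
Every condition over $F$ has an extension over $F$ forcing $\mathcal R_\Theta$.
\end{lemma}

\begin{proof}
Choose $a\in F$ minimal such that, for some functional $\Psi$, some extension $d$ forces that $\Theta(x)$ is partial or equal to $\Psi(x_a)$. There is such an element, since $1$ has this property. If $a=0$, we are done. Otherwise $d$ and $\Phi(x)=\Psi(x_a)$ satisfy \eqref{hyp}, by the minimality of $a$. Apply Lemma \ref{code}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mart}]
We first define an initial condition over $\{0,1\}$. Even levels are word levels, and odd levels have type $(1,1)$. Let $q=1$, and let $p(k)=A(M_k)$, where $A\ge2$ is a computable function dominating all primitive recursive functions. Put $M_0=2$.

For odd $k$, let $M_k=|\Lambda_k|$ be $k+2$ plus the number of nodes of length $k$, and let $\cG_k$ be $p(k)$-universal. For even $k$, let $M_{k+2}$ be $k+4$ plus the number of nodes of length $k$. Thus $p(k+2)$ is known before we choose the length $\ell_k$ of the words at level $k$. Choose $\ell_k\ge p(k)$ so large that
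\begin{equation}\label{len}
g(\ell_0+\ell_2+\dots+\ell_k)\ge p(0)+p(2)+\dots+p(k+2).
\end{equation}
Allow all words of length $\ell_k$, and put $w_k=2^{\ell_k-p(k)}$. This defines a computable tree $T$ that is $p$-bushy over the empty node $\bot$.

For a node $\tau$ of even length $k$, let $\xi$ be the concatenation of its words. Put $\tau^\frown z$ into $B$ if $Q(\xi z')>2^{p(k)}Q(\xi)$ for some prefix $z'$ of the word $z$. By Kolmogorov's inequality there are at most $w_k$ such words. So $(\bot,T,\emptyset,B,p,q)$ is a condition. Let $G$ be the concatenation of the words of any candidate. If $G\uhr n$ ends within the word at level $k+2$, then \eqref{len} gives
\[
Q(G\uhr n)\le2^{p(0)+p(2)+\dots+p(k+2)}Q(\bot)\le2^{g(n)}Q(\bot).
\]

Write $L$ as an increasing union of finite sublattices containing $0$ and $1$. Starting from the initial condition, apply Lemmas \ref{enlarge}, \ref{dnr} and \ref{req} so as to reach each of these sublattices, each pair $a\not\le b$, and each functional on the paths of $T$. The injections of Lemma \ref{enlarge} turn the sets of candidates into a decreasing sequence of nonempty compact sets of paths of $T$. Let $x$ lie in their intersection, and let $G$ be the concatenation of its words. For $a\in L$, let $\mathbf g_a$ be the degree of the $a$-view of $x$ in any of the conditions whose lattice contains $a$.

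The map $a\mapsto\mathbf g_a$ is well defined and monotone, and $\mathbf g_1$ is the degree of $x$. Lemma \ref{dnr} gives item (2) of Theorem \ref{main}, so the map is an order embedding. By the requirements $\mathcal R_\Theta$, it is onto the lower cone of $x$. In particular $G$ has degree $\mathbf g_b$ for some $b$. If $b\ne1$, then by Lemma \ref{dnr} the real $G$ would compute a function that is $\DNR$ relative to $G$, which is impossible. So $G\equiv_Tx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{mart} to the supermartingale $Q(\xi)=2^{|\xi|}\sum_{\zeta\succeq\xi}2^{-K^X(\zeta)}$, which is at least $2^{|\xi|-K^X(\xi)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the point-to-set principle \cite{Lutz}, the Hausdorff dimension of a set $E\subseteq2^\omega$ is $\min_X\sup_{G\in E}\liminf_nK^X(G\uhr n)/n$. So item (1) follows from Theorem \ref{main} with $g(n)=\lfloor\sqrt n\rfloor$.

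For item (2), cut a real $G$ into consecutive blocks of lengths $\ell(n)=\lfloor\log_2h(n)\rfloor$. Let $\phi^G(n)<h(n)$ be the number coded by block $n$. Since $\sum_n1/h(n)$ converges computably, there is an order function $\gamma$ with $\sum_n4^{\gamma(n)}2^{-\ell(n)}<\infty$. Choose an order function $g$ with $g(\ell(0)+\dots+\ell(n))\le\gamma(n)$. Apply Theorem \ref{mart} to the martingale
\[
Q(\xi)=1+\sum_n4^{\gamma(n)}\Pr\big[\phi^Y(n)=J^X(n)\bigm| Y\succ\xi\big],
\]
where $Y\in2^\omega$ is uniformly random. If $\phi^G(n)=J^X(n)$, then $Q$ is at least $4^{\gamma(n)}$ at the end of block $n$ of $G$. This can happen only finitely often. So a finite variant of $\phi^G$ is $\DNR^X_h$, and it has the degree of $G$.

For the last statement, add a greatest element to the given lattice and apply Theorem \ref{main}. The degrees $\mathbf g_a$ with $a\ne1$ form a Turing ideal isomorphic to the given lattice. For each $b\ne1$ there is an $a\ne1$ with $a\not\le b$. By Theorem \ref{main}(2), the corresponding $\omega$-model satisfies $\mathsf{DNR}$.
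\end{proof}

\end{document}
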